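# Doubling zeta integrals at real places and the non-vanishing of global theta lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan, Qiu and Takeda reduced the local–global criterion for the non-vanishing of theta lifts in the second term range to a statement at the real places, which they left open. It says that a local theta lift is nonzero exactly when the normalized doubling zeta integral is nonzero on the corresponding Siegel–Weil sections. We prove this for every irreducible representation of a real symplectic, metaplectic or unitary group, and of $\mathrm O^*(2n)$. The criterion therefore holds over every number field.

## 1. Introduction

### 1.1. The problem

Let $D=\mathbb R,\mathbb C$ or $\mathbb H$, and put $d=\dim_{\mathbb R}D$. Let $W$ be a nondegenerate skew-Hermitian space over $D$ of dimension $n\ge1$. Let $V$ be a nondegenerate Hermitian space of signature $(p,q)$ and dimension $m=p+q$. The isometry group $G$ of $W$ is a real symplectic group, a unitary group, or $\mathrm O^*(2n)$. We replace it by the metaplectic group when $D=\mathbb R$ and $m$ is odd, and then consider genuine representations. Put
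$$\rho=n-1+2/d .$$

The Weil representation attached to $V$ and $W\oplus(-W)$ maps to a Siegel degenerate principal series $I(s_0)$. Its image $R(V)$ is the space of Siegel–Weil sections. The condition $s_0\ge0$ means $m\ge\rho$.

Let $\pi$ be an irreducible admissible representation of $G$, and let $Z^*(s)=Z(s)/L(s+\frac12,\pi)$ be its normalized doubling zeta integral. By Yamana [Y], $Z^*(s)$ is holomorphic and not identically zero at $s_0\ge0$. In the normalization of §2 it defines a nonzero equivariant map
$$Z^*(s_0):I(s_0)\longrightarrow\pi\boxtimes\pi^\vee .$$
The problem is to prove that the theta lift $\theta_V(\pi)$ satisfies
$$\theta_V(\pi)\ne0\iff Z^*(s_0)|_{R(V)}\ne0. \tag{$*$}$$
The implication $\Leftarrow$ is formal. The other implication is the archimedean issue left open after Theorem 1.3 of [GQT].

### 1.2. Previous results

Yamana [Y] proved the global non-vanishing criterion in the first term range $m\le\rho$.

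For $m>\rho$, Gan, Qiu and Takeda [GQT, §11] proved the analogue of $(*)$ at finite places, complex places and split places, and for lifts from real orthogonal groups (see also He [He]). For real symplectic, metaplectic and unitary groups they proved it when $m=\rho+1$. For general $m$ they obtained non-vanishing only on $R(V')$, for some $V'$ of possibly different signature.

For real unitary groups, Ichino proved $(*)$ for discrete series [I1] and then for tempered representations [I2, Proposition 7.1]. Sufficiently regular discrete series go back to Li [Li]. To my knowledge, the general case was open for all these groups.

### 1.3. New results

Let $\mathfrak g$ be the complexified Lie algebra of $G$. We work with Harish-Chandra modules.

**Theorem A.** *Let $m\ge\rho$ and let $\pi$ be any irreducible admissible representation of $G$. If $\theta_V(\pi)\neq0$, then the restriction map*
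$$\operatorname{Hom}_{\mathfrak g\oplus\mathfrak g}(I(s_0),\pi\boxtimes\pi^\vee)\longrightarrow\operatorname{Hom}_{\mathfrak g\oplus\mathfrak g}(R(V),\pi\boxtimes\pi^\vee)$$
*is injective. In particular, $(*)$ holds for all $\pi$ and all $V$ with $m\ge\rho$.*

We do not assume that $\pi$ is tempered or unitary.

For the global statement, let $F$ be a number field and let $E$ be $F$ or a quadratic extension of $F$. Let $\mathbf W$ be a $(-\epsilon)$-Hermitian space over $E$ of dimension $n$. Let $(\mathbf V_j)$ be a Witt tower of $\epsilon$-Hermitian spaces, indexed by Witt index. Put $\rho=n+\epsilon$ if $E=F$, and $\rho=n$ otherwise. Splitting characters and the completed standard $L$-function are as in [GQT].

**Theorem B.** *Let $m=\dim\mathbf V_r$, with $\rho<m\le2\rho$ and $r\le n$, and put $s_0=(m-\rho)/2$. Let $\pi$ be an irreducible cuspidal representation of the isometry group of $\mathbf W$, or of its metaplectic cover when appropriate. Suppose its global theta lifts to $\mathbf V_j$ vanish for $j<r$. Then its global theta lift to $\mathbf V_r$ is nonzero if and only if*

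1. *the local theta lift of $\pi_v$ to $\mathbf V_{r,v}$ is nonzero for every place $v$, and*
2. *$L(s+\frac12,\pi)$ is holomorphic and nonzero at $s=s_0$.*

This is [GQT, Theorem 1.3] with the restrictions in its part (ii) removed. Theorem A has no upper bound on $m$, so it also supplies the real local input in the convergent range $m>2\rho$. Two local corollaries are given in §7.

### 1.4. Method

Our argument has parallels with the method by which Gan and Takeda [GT] proved their second term identity and applied it. They proceed in three steps:

- They fix the partner space and lower the rank of the doubled group.
- They prove an identity on a spherical vector and spread it by equivariance. The identity contains extra terms coming from a complementary space.
- They show that $\pi$ does not see the extra terms, because it has no theta lift to that space.

We use a local version of the first step to reprove a known result. In §3, rank reduction and the symmetry $s\leftrightarrow-s$ determine the submodules of $I(s)$. The reduction map is restriction of sections, which gives the first term in the constant term formula of [GT]. In §4 we show that $I(s_0)$ equals $R(V)$ modulo complementary terms. In §§5–6 we show that $\pi$ does not see these terms.

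The new feature is that the complementary terms are quotients of Weil representations *tensored with finite-dimensional modules*. The weights of these modules are just small enough for a non-occurrence theorem to hold.

## 2. Notation and standard facts

### 2.1. Fock modules

Let $X$ be a nondegenerate skew-Hermitian space over $D$ of dimension $N$. The real part of its form is symplectic. Choose a compatible positive $D$-linear complex structure $J$. This gives a decomposition $\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$ of the complexified Lie algebra of $\mathrm U(X)$. The Fock module of the real symplectic space $X$ is
$$\Omega^X_{1,0}=\operatorname{Sym}(\mathcal E)\otimes(\det\mathcal E)^{1/2}.$$
In suitable coordinates the data are as follows.

| $D$ | $\mathfrak k$ | $\mathcal E$ | $\mathfrak p^+$ |
|---|---|---|---|
| $\mathbb R$ | $\mathfrak{gl}_{N/2}$ | $\mathbb C^{N/2}$ | $S^2\mathbb C^{N/2}$ |
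| $\mathbb C$ | $\mathfrak{gl}_{N_+}\oplus\mathfrak{gl}_{N_-}$, with $N_++N_-=N$ | $\mathbb C^{N_+}\oplus\mathbb C^{N_-}$ | $\mathbb C^{N_+}\otimes\mathbb C^{N_-}$ |
| $\mathbb H$ | $\mathfrak{gl}_N$ | $\mathbb C^N\oplus\mathbb C^N$ | $\Lambda^2\mathbb C^N$ |

We write weights in the standard coordinates of these general linear algebras. Put $e=2$ if $D=\mathbb R$, and $e=1$ otherwise. Every coordinate of $(\det\mathcal E)^{1/2}$ equals $ed/4$.

Let $\Omega^X_{0,1}$ be the graded dual of $\Omega^X_{1,0}$. The Fock module for a Hermitian space of signature $(p,q)$ is
$$\Omega^X_{p,q}=(\Omega^X_{1,0})^{\otimes p}\otimes(\Omega^X_{0,1})^{\otimes q}.$$
We have
$$\Omega^X_{p,q}\otimes\Omega^X_{p',q'}=\Omega^X_{p+p',q+q'},\qquad
\Omega^{X\oplus(-X)}_{p,q}=\Omega^X_{p,q}\boxtimes\Omega^X_{q,p}. \tag{2.1}$$

The condition $\theta_V(\pi)\ne0$ means that $\pi$ is a quotient of $\Omega^W_{p,q}$. Since $\mathrm U(W)$ is connected, this can be tested on the Lie algebra. A nonzero smooth theta lift gives such a quotient, because Fock vectors are dense.

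For $D=\mathbb C$, a choice of splitting character twists the Weil representations and $I(s_0)$ by powers of the determinant. Twisting $\pi$ accordingly reduces to our normalization. Changing the sign of the additive character interchanges $p$ and $q$.

We will use the following standard fact about irreducible finite-dimensional $\mathfrak k$-modules.

**(T)** The highest weight of any component of $\sigma\otimes\sigma'$ is the highest weight of $\sigma$ plus a weight of $\sigma'$.

### 2.2. Degenerate principal series

Equip $W^\square=W\oplus(-W)$ with the complex structure $J^\square=J\oplus(-J)$. Choose a basis $y_1,\dots,y_n$ of the diagonal that is orthonormal for the resulting positive form. Then $W^\square$ is the orthogonal sum of the hyperbolic planes $H_i=\operatorname{span}_D(y_i,J^\square y_i)$.

Let $G_n$ be the identity component of the preimage of $\mathrm U(W^\square)$ in the metaplectic group of the real symplectic space $W^\square$. Let $\mathfrak g_n=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$ be its complexified Lie algebra, $K$ its maximal compact subgroup, and $P$ the stabilizer of the diagonal.

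Order the coordinates of $\mathfrak k$ according to $H_1,\dots,H_n$, and let $\gamma_i$ be the positive noncompact root belonging to $H_i$. In the three cases,
$$\gamma_i=2\epsilon_i,\qquad \gamma_i=\epsilon_i+\epsilon_i',\qquad \gamma_i=\epsilon_{2i-1}+\epsilon_{2i}.$$
For $\mu_1\ge\dots\ge\mu_n$ with integral differences, let $\tau_\mu$ have highest weight $\sum\mu_i\gamma_i$. The coordinates of this weight are the numbers $e\mu_i$.

The space $P\backslash G_n$ is the space of symmetric unitary $n\times n$ matrices, of unitary $n\times n$ matrices, or of alternating unitary $2n\times2n$ matrices, respectively. The base point is block diagonal. The algebra $\mathcal O$ of $K$-finite functions on this space is the multiplicity-free sum of the $\tau_\mu$ with $\mu\in\mathbb Z^n$. Its highest weight vectors are monomials in the principal minors, or Pfaffians, so they do not vanish at the base point. See [FK].

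Let $\varphi_0$ be the Gaussian in the Schrödinger model $\omega$ for signature $(1,0)$, with $\varphi_0(0)=1$. Put $\Phi(g)=(\omega(g)\varphi_0)(0)$. This function transforms by a character of $P$ on the left and by a character of $K$ on the right, so it vanishes nowhere. It is positive on the identity component of $P$. On the Levi factor, $|\Phi|=|\det_{\mathbb R}|^{1/2}$.

For $\lambda\in\mathbb R$ and $\kappa\in\frac d4\mathbb Z$, define
$$\Phi_{\lambda,\kappa}=|\Phi|^{4\lambda/d}(\Phi/|\Phi|)^{4\kappa/d},\qquad I_n(\lambda,\kappa)=\Phi_{\lambda,\kappa}\,\mathcal O .$$
This is a Siegel degenerate principal series. It has finite length and depends on $\kappa$ only modulo $\mathbb Z$. As a $K$-module,
$$I_n(\lambda,\kappa)=\bigoplus_{\mu\in(\kappa+\mathbb Z)^n,\ \mu_1\ge\dots\ge\mu_n}\tau_\mu .$$
We normalize the highest weight vector $f_\mu\in\tau_\mu$ by $f_\mu(1)=1$. Multiplication of functions is a $\mathfrak g_n$-map
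$$I_n(\lambda,\kappa)\otimes I_n(\lambda',\kappa')\longrightarrow I_n(\lambda+\lambda',\kappa+\kappa'). \tag{2.2}$$

The modulus character of $P$ is $|\det_{\mathbb R}|^{\rho}$. Hence the reflection $s\mapsto-s$ sends $\lambda$ to
$$\lambda_n^*=\tfrac d2(n-1)+1-\lambda .$$
This has two standard consequences.

**(P1)** The pairing $\int_Kf\overline{f'}$ between $I_n(\lambda,\kappa)$ and $I_n(\lambda_n^*,\kappa)$ is invariant and nondegenerate.

**(P2)** These two modules have the same composition factors.

For (P2), note that a lift of $J^\square$ is central in $K$ and acts on the Levi factor by the Cartan involution. It therefore conjugates one normalized inducing character to the other. So the induced representations have the same distribution character.

Finally, for a signature $(p,q)$ put
$$\lambda=\tfrac d4(p+q),\qquad\kappa=\tfrac d4(p-q). \tag{2.3}$$
Then $I(s_0)=I_n(\lambda,\kappa)$. The submodule $R(V)=R(p,q)$ is the image of $\Omega^{W^\square}_{p,q}$ under $\varphi\mapsto(g\mapsto(\omega(g)\varphi)(0))$. The Gaussian maps to $\Phi_{\lambda,\kappa}$, which spans $\tau_{(\kappa,\dots,\kappa)}$. The condition $m\ge\rho$ is $\lambda\ge\lambda_n^*$.

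## 3. Submodules, by reduction of rank

The structure described in this section is known; see [KR1, Sa, Le, LZ]. Rank reduction gives a short uniform proof of what we need.

Let $\mathbf e_i$ be the standard basis of $\mathbb Z^n$. The only weights of $\mathfrak p^+$ in $\sum\mathbb Z\gamma_i$ are the $\gamma_i$. By (T),
$$\mathfrak p^\pm\tau_\mu\subset\bigoplus_i\tau_{\mu\pm\mathbf e_i}.$$

**Proposition 3.1.** *Suppose $\tau_\mu$ and $\tau_{\mu+\mathbf e_i}$ are $K$-types of $I_n(\lambda,\kappa)$. Then*
$$\tau_{\mu+\mathbf e_i}\subset\mathfrak p^+\tau_\mu\iff\mu_i\ne\tfrac d2(i-1)-\lambda,$$
$$\tau_\mu\subset\mathfrak p^-\tau_{\mu+\mathbf e_i}\iff\mu_i+1\ne\lambda-\tfrac d2(n-i).$$

*Proof.* Call the two inclusions $\mathrm{Up}_n(\lambda;\mu,i)$ and $\mathrm{Dn}_n(\lambda;\mu,i)$. By (P1),
$$\mathrm{Up}_n(\lambda;\mu,i)\iff\mathrm{Dn}_n(\lambda_n^*;\mu,i). \tag{3.1}$$

For an interval $S\subset\{1,\dots,n\}$, let $G_S$ be the subgroup attached to $\bigoplus_{j\in S}H_j$, with corresponding subspaces $\mathfrak k_S$ and $\mathfrak p^\pm_S$. The function $\Phi$ restricts to the corresponding function for $G_S$. So restriction is an equivariant map
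$$\operatorname{res}:I_n(\lambda,\kappa)\longrightarrow I_{|S|}(\lambda,\kappa),$$
with the same $\lambda$. It sends $f_\mu$ to $f_{\mu|S}$, since the restriction is a highest weight vector of that weight with value $1$ at the identity. Hence it maps the irreducible module $U(\mathfrak k_S)f_\mu$ isomorphically onto $\tau_{\mu|S}$.

Take $S=\{1,\dots,i\}$. The statement $\mathrm{Up}_n(\lambda;\mu,i)$ says that some highest weight vector $\xi\in\mathfrak p^+\otimes\tau_\mu$ of type $\tau_{\mu+\mathbf e_i}$ has nonzero image under the action map.

Let $z\in\mathfrak k$ be diagonal, with entries $1$ on the coordinates belonging to $S$ and $0$ elsewhere. Its top eigenspace on $\mathfrak p^+$ is $\mathfrak p_S^+$. Its top eigenspace on $\tau_\mu$ is $U(\mathfrak k_S\oplus\mathfrak k_{S^c})f_\mu$. The vector $\xi$ has the top $z$-eigenvalue, and its $\mathfrak k_{S^c}$-weight is that of $f_\mu$. Therefore
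$$\xi\in\mathfrak p_S^+\otimes U(\mathfrak k_S)f_\mu .$$
Conversely, every $\mathfrak k_S$-highest vector in this space is $\mathfrak k$-highest. The image of $\xi$ is a multiple of $f_{\mu+\mathbf e_i}$, so it is nonzero exactly when its restriction is nonzero. Thus
$$\mathrm{Up}_n(\lambda;\mu,i)\iff\mathrm{Up}_i(\lambda;(\mu_1,\dots,\mu_i),i). \tag{3.2}$$

Now work in rank $i$. Take $S=\{i\}$, and let $z$ be $1$ on the coordinates belonging to $1,\dots,i-1$ and $0$ on the rest. The top eigenspace of $z$ on $\mathfrak p^-$ is $\mathfrak p_S^-$. The same argument gives, for every $\lambda'$,
$$\mathrm{Dn}_i(\lambda';(\mu_1,\dots,\mu_i),i)\iff\mathrm{Dn}_1(\lambda';\mu_i,1). \tag{3.3}$$

In rank one, $I_1(\lambda',\kappa)$ is a principal series of $\mathfrak{sl}_2$. Its functions transform under $\operatorname{diag}(y^{1/2},y^{-1/2})$ by $y^{\lambda'}$, and $\tau_\nu$ has weight $2\nu$. The usual lowering operator sends $f_\nu$ to $(\lambda'-\nu)f_{\nu-1}$. So the right side of (3.3) says $\mu_i+1\ne\lambda'$.

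Apply (3.2), then (3.1) in rank $i$, then (3.3). We find that $\mathrm{Up}_n(\lambda;\mu,i)$ is equivalent to $\mu_i+1\ne\lambda_i^*$. This is the first assertion. The second follows from (3.1). ∎

Fix $(\lambda,\kappa)$. For integers $a,b\ge0$ put
$$c_a=\tfrac d2a-\lambda,\qquad A=\{a:c_a\in\kappa+\mathbb Z\},\qquad B=\{b:-c_b\in\kappa+\mathbb Z\}.$$
The sequence $c_a$ is strictly increasing. Proposition 3.1 says that exactly two kinds of steps between adjacent $K$-types are blocked:

- raising $\mu_{a+1}$ from $c_a$ to $c_a+1$;
- lowering $\mu_{n-b}$ from $-c_b$ to $-c_b-1$.

Set $\mu_i=+\infty$ for $i\le0$ and $\mu_i=-\infty$ for $i>n$. For $a\in A$ and $b\in B$ we obtain a submodule
$$M_\lambda(a,b)=\bigoplus_{\mu_{a+1}\le c_a,\ \ \mu_{n-b}\ge-c_b}\tau_\mu\ \subset I_n(\lambda,\kappa).$$

**Lemma 3.2.**

1. *If $a\in A$ and $b\in B$ are minimal with $\mu_{a+1}\le c_a$ and $\mu_{n-b}\ge-c_b$, then $\tau_\mu$ generates $M_\lambda(a,b)$.*
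2. *If $a\in A$, $b\in B$ and $c_a+c_b\ge0$, then $M_\lambda(a,b)$ is generated by the $\tau_\mu$ with all $\mu_i\in[-c_b,c_a]$.*

*Proof.* Let $\tau_\nu\subset M_\lambda(a,b)$. Starting from $\mu$, raise the coordinates $1,\dots,n$ in turn to $\max(\mu_i,\nu_i)$. Then lower the coordinates $n,\dots,1$ in turn to $\nu_i$. All intermediate sequences are non-increasing.

A raising step can be blocked only if
$$\mu_{a'+1}\le c_{a'}<\nu_{a'+1}\quad\text{for some }a'\in A. \tag{3.4}$$
This forces $a'<a$, since $a'\ge a$ would give $\nu_{a'+1}\le\nu_{a+1}\le c_a\le c_{a'}$.

In case 1, this contradicts the minimality of $a$. In case 2, take $\mu_i$ to be the point of $[-c_b,c_a]$ nearest to $\nu_i$. Then $\mu_{a'+1}<\nu_{a'+1}$ forces $\mu_{a'+1}=c_a>c_{a'}$, contradicting (3.4).

The lowering steps are treated symmetrically. So in both cases $\tau_\nu\subset U(\mathfrak g_n)\tau_\mu$. ∎

**Lemma 3.3.** *For every signature $(p,q)$, with $\lambda,\kappa$ as in (2.3),*
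$$R(p,q)=U(\mathfrak g_n)\Phi_{\lambda,\kappa}=\bigoplus_{\mu_{p+1}\le\kappa\le\mu_{n-q}}\tau_\mu .$$

*Proof.* Here $c_p=\kappa=-c_q$. The last space is $M_\lambda(p,q)$, and Lemma 3.2(2) shows that $\Phi_{\lambda,\kappa}$ generates it. It is therefore contained in $R(p,q)$.

Conversely, suppose $\tau_\mu$ occurs in $\Omega_{p,0}^{W^\square}\otimes\Omega_{0,q}^{W^\square}$. By the Cauchy formula, the highest weights in $\operatorname{Sym}(\mathcal E^{\oplus p})$ vanish on the coordinates belonging to $H_i$ with $i>p$. All weights of $\operatorname{Sym}((\mathcal E^*)^{\oplus q})$ have nonpositive coordinates. So (T) gives $\mu_{p+1}\le\kappa$. Exchanging the roles of the factors gives $\mu_{n-q}\ge\kappa$. ∎

For $t\in\frac d4\mathbb Z$ with $2t\in\mathbb Z_{\ge0}$, define
$$\mathcal F_t=M_{-t}(0,0)=\bigoplus_{t\ge\mu_1\ge\dots\ge\mu_n\ge-t}\tau_\mu\ \subset I_n(-t,t).$$
This is a finite-dimensional $\mathfrak g_n$-module. All coordinates of all its weights lie in $[-et,et]$.

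The same bound holds for its restriction to either factor of $\mathfrak g\oplus\mathfrak g\subset\mathfrak g_n$. Indeed, after conjugation by $K$, the coordinates for $W$ and for $-W$ are, up to sign, among those for $W^\square$.

## 4. The complementary terms

**Proposition 4.1.** *Let $p+q\ge\rho$, and let $N$ be an irreducible subquotient of $I(s_0)/R(p,q)$. There are integers $a,b\ge0$, a number $t\ge0$, and a surjection of $\mathfrak g_n$-modules*
$$\Omega^{W^\square}_{a,b}\otimes\mathcal F_t\twoheadrightarrow N$$
*such that $x=p+b$ and $y=q+a$ satisfy*
$$\Big(y<n\ \text{ and }\ \tfrac d4(x-y)\ge t+1\Big)\quad\text{or}\quad\Big(x<n\ \text{ and }\ \tfrac d4(y-x)\ge t+1\Big). \tag{4.1}$$

*Proof.* Let $\lambda,\kappa$ be as in (2.3), and write $\lambda^*=\lambda_n^*$. In this proof $c_a$, $A$ and $B$ refer to $I_n(\lambda^*,\kappa)$. Since $\lambda=\kappa+\frac d2q=-\kappa+\frac d2p$, we have
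$$c_a=\kappa-1+\tfrac d2(a+q+1-n),\qquad c_b=-\kappa-1+\tfrac d2(b+p+1-n). \tag{4.2}$$
In particular, $A$ and $B$ are infinite.

*Step 1: $N$ is a quotient of some $M_{\lambda^*}(a,b)$.* Choose a $K$-type $\tau_\mu$ of $N$. Choose $a\in A$ and $b\in B$ minimal with $\mu_{a+1}\le c_a$ and $\mu_{n-b}\ge-c_b$.

By Lemma 3.2(1), $\tau_\mu$ generates $M_{\lambda^*}(a,b)$. So any irreducible quotient of this module contains $\tau_\mu$. By (P2) and the multiplicity-freeness of the $K$-types, $N$ is the only composition factor of $I_n(\lambda^*,\kappa)$ containing $\tau_\mu$. Hence $M_{\lambda^*}(a,b)$ maps onto $N$.

*Step 2: the number $t$.* Put
$$\lambda'=\tfrac d4(a+b),\qquad\kappa'=\tfrac d4(a-b),\qquad t=\lambda'-\lambda^*\in\tfrac d4\mathbb Z .$$
Then
$$\kappa'+t=c_a,\qquad\kappa'-t=-c_b,\qquad 2t=c_a+c_b\in\mathbb Z. \tag{4.3}$$
We claim that $t\ge0$. If $a+b<n$, then $c_a\ge\mu_{a+1}\ge\mu_{n-b}\ge-c_b$, which proves the claim.

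Suppose $a+b\ge n$. The hypothesis $p+q\ge\rho$ gives $2\lambda^*\le\frac d2(n-1)+1$. Therefore
$$2t\ge\tfrac d2n-2\lambda^*\ge\tfrac d2-1>-1 .$$
Since $2t$ is an integer, $t\ge0$.

*Step 3: the surjection.* By (2.2) and (4.3), multiplication is a map
$$R(a,b)\otimes\mathcal F_t\longrightarrow I_n(\lambda'-t,\kappa'+t)=I_n(\lambda^*,\kappa).$$
By Lemma 3.3, $\Phi_{\lambda',\kappa'}$ generates $R(a,b)$. The identity $Xu\otimes f=X(u\otimes f)-u\otimes Xf$ then shows, by induction, that $\Phi_{\lambda',\kappa'}\otimes\mathcal F_t$ generates the tensor product.

So the image is generated by $\Phi_{\lambda',\kappa'}\mathcal F_t$. This space is the sum of the $\tau_\nu$ with all
$$\nu_i\in[\kappa'-t,\kappa'+t]=[-c_b,c_a].$$
By Lemma 3.2(2), the image is exactly $M_{\lambda^*}(a,b)$. We obtain
$$\Omega^{W^\square}_{a,b}\otimes\mathcal F_t\twoheadrightarrow R(a,b)\otimes\mathcal F_t\twoheadrightarrow M_{\lambda^*}(a,b)\twoheadrightarrow N .$$

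*Step 4: the inequalities.* The $K$-type $\tau_\mu$ does not occur in $R(p,q)$. By Lemma 3.3, either $q<n$ and $\mu_{n-q}\le\kappa-1$, or $p<n$ and $\mu_{p+1}\ge\kappa+1$.

In the first case put $a_0=n-q-1$. By (4.2), $c_{a_0}=\kappa-1$. Thus $a_0\in A$ and $\mu_{a_0+1}\le c_{a_0}$. Minimality gives $a\le a_0$, that is, $y<n$. It also gives $\kappa'+t=c_a\le\kappa-1$. Hence
$$\tfrac d4(x-y)=\kappa-\kappa'\ge t+1 .$$

In the second case put $b_0=n-p-1$. Then $-c_{b_0}=\kappa+1\le\mu_{n-b_0}$. So $b\le b_0$, that is, $x<n$. Moreover $\kappa'-t=-c_b\ge\kappa+1$, which is the second alternative in (4.1). ∎

## 5. Non-occurrence of finite-dimensional modules

We use the classical description of harmonic polynomials for compact dual pairs, due to Weyl and Kashiwara–Vergne; see [KV; Ho2, Chapter 3]. Take $X=W$ in §2.1. Then $\mathfrak p^+$ acts on $\operatorname{Sym}(\mathcal E^{\oplus y})$ by multiplication by the quadratic invariants of the compact group $\mathrm O(y)$, $\mathrm U(y)$ or $\mathrm{Sp}(y)$. The quotient by the ideal they generate is isomorphic to the space of harmonics. Its highest weights for $\mathfrak k$ have the following form.

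- For $D=\mathbb R$: a partition with at most $n/2$ parts, whose first two columns have total length at most $y$.
- For $D=\mathbb C$: a pair of partitions with at most $y$ nonzero parts in total.
- For $D=\mathbb H$: a partition with at most $y$ nonzero parts.

We need only this consequence:

**(H)** If $y<n$, each of these highest weights has a coordinate that is at most $e-1$.

Indeed, for $D=\mathbb R$, if all $n/2$ coordinates were at least $2$, the first two columns would have total length $n$. In the other two cases there are $n$ coordinates, so one of them is zero.

**Proposition 5.1.** *Suppose $x,y,t$ satisfy (4.1). Regard $\mathcal F_t$ as a $\mathfrak g$-module through either factor of $\mathfrak g\oplus\mathfrak g$. Then $\Omega^W_{x,y}\otimes\mathcal F_t$ has no nonzero $\mathfrak g$-invariant linear form.*

For $t=0$ this is the known non-occurrence of the trivial representation, which is used for the conservation relations [SZ]. Our proof uses Howe's lowest degree argument [Ho1].

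*Proof.* Replacing $W$ by $-W$ exchanges $x$ and $y$. So we may assume $y<n$ and $\frac d4(x-y)\ge t+1$. In this proof $\mathfrak k$ and $\mathfrak p^\pm$ refer to $\mathfrak g$.

A nonzero invariant form gives a nonzero $\mathfrak g$-map
$$T:\Omega^W_{x,0}\otimes\Omega^W_{0,y}\longrightarrow\mathcal F_t^* .$$
Write $\Omega^W_{0,y}=\bigoplus_j\mathcal P_j$ for the grading by polynomial degree, with $\mathcal P_j=0$ for $j<0$. Each $\mathcal P_j$ is $\mathfrak k$-stable, and $\mathfrak p^-$ acts by multiplication by the quadratic invariants.

Let $j$ be minimal with $T(\Omega^W_{x,0}\otimes\mathcal P_j)\ne0$. For $X\in\mathfrak p^-$, $u\in\Omega^W_{x,0}$ and $v\in\mathcal P_{j-2}$, minimality gives
$$T(u\otimes Xv)=X\,T(u\otimes v)-T(Xu\otimes v)=0 .$$
So $T$ induces a nonzero $\mathfrak k$-map
$$\Omega^W_{x,0}\otimes\big(\mathcal P_j/\mathfrak p^-\mathcal P_{j-2}\big)\longrightarrow\mathcal F_t^* . \tag{5.1}$$

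The second factor is dual to a space of harmonics, twisted by $(\det\mathcal E)^{-y/2}$. By (H), each of its highest weights has a coordinate that is at least $-\frac{ed}4y-(e-1)$. Every coordinate of every weight of $\Omega^W_{x,0}$ is at least $\frac{ed}4x$.

By (T), every $\mathfrak k$-type in the source of (5.1) has a highest weight with a coordinate that is at least
$$\tfrac{ed}4(x-y)-(e-1)\ \ge\ e(t+1)-(e-1)\ =\ et+1 .$$
All weights of $\mathcal F_t^*$ have coordinates in $[-et,et]$. Hence (5.1) is zero, a contradiction. ∎

## 6. Proofs of the theorems

### Proof of Theorem A

Since $\theta_V(\pi)\ne0$, there is a surjective $\mathfrak g$-map $T_0:\Omega^W_{p,q}\to\pi$. Suppose that
$$\ell:I(s_0)\longrightarrow\pi\boxtimes\pi^\vee$$
is a nonzero $(\mathfrak g\oplus\mathfrak g)$-map that vanishes on $R(p,q)$.

Choose a $\mathfrak g_n$-composition series of $I(s_0)/R(p,q)$, and take the first term on which $\ell$ is nonzero. This gives an irreducible subquotient $N$ and a nonzero $(\mathfrak g\oplus\mathfrak g)$-map $N\to\pi\boxtimes\pi^\vee$.

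Let $a,b,t$ be given by Proposition 4.1. By (2.1) we get a nonzero $(\mathfrak g\oplus\mathfrak g)$-map
$$\big(\Omega^W_{a,b}\boxtimes\Omega^W_{b,a}\big)\otimes\mathcal F_t\longrightarrow\pi\boxtimes\pi^\vee .$$
Fix a suitable vector in $\Omega^W_{a,b}$ and a suitable linear form on $\pi$. We obtain a nonzero map
$$T_1:\Omega^W_{b,a}\otimes\mathcal F_t\longrightarrow\pi^\vee,$$
equivariant for the second copy of $\mathfrak g$.

We now pair the two maps, as Kudla and Rallis do in [KR2]. Since $T_0$ is surjective and $T_1\ne0$, the formula
$$u\otimes v\otimes f\longmapsto\langle T_0(u),T_1(v\otimes f)\rangle$$
defines a nonzero $\mathfrak g$-invariant linear form on
$$\Omega^W_{p,q}\otimes\Omega^W_{b,a}\otimes\mathcal F_t=\Omega^W_{p+b,\,q+a}\otimes\mathcal F_t .$$
This contradicts Proposition 5.1. So the restriction map is injective.

Taking $\ell=Z^*(s_0)$ proves the implication $\Rightarrow$ in $(*)$. Conversely, a nonzero map $R(V)\to\pi\boxtimes\pi^\vee$ pulls back to $\Omega^W_{p,q}\boxtimes\Omega^W_{q,p}$. Fixing a vector in the second factor and a linear form on $\pi^\vee$ exhibits $\pi$ as a quotient of $\Omega^W_{p,q}$. ∎

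### Proof of Theorem B

The necessity of conditions 1 and 2 is [GQT, Theorem 1.3(i)].

Assume both conditions. Under the hypotheses of Theorem B and condition 1, the Rallis inner product formula [GQT, Theorem 1.2(ii)] states that
$$\langle\theta(\phi_1,f_1),\theta(\phi_2,f_2)\rangle=[E:F]\;L(s_0+\tfrac12,\pi)\;Z^*(s_0,\phi_1\otimes\overline{\phi_2},f_1,f_2).$$
For factorizable data, the last factor is a nonzero constant times the product of the local normalized integrals over a sufficiently large finite set of places.

It therefore suffices to show that $Z_v^*(s_0)$ is nonzero on $R(\mathbf V_{r,v})$ for every $v$. By [GQT, §11], this follows from condition 1, except possibly when $v$ is real and the local group of $\mathbf W$ is symplectic, metaplectic or unitary.

At those places Theorem A applies. In the unitary case we first multiply the forms by imaginary scalars, if necessary, to make $\mathbf V_{r,v}$ Hermitian. So the inner product is nonzero for some choice of data, and the theta lift is nonzero. ∎

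## 7. Two local corollaries

We return to the notation of §1.1, with $m\ge\rho$. Let $\omega_V$ be the Weil representation of $G$ attached to $V$.

**Corollary 7.1.** *Suppose that the integrals*
$$\int_G(\omega_V(g)\varphi_1,\varphi_2)\,c(g)\,dg$$
*converge absolutely for all Fock vectors $\varphi_1,\varphi_2$ and all matrix coefficients $c$ of the Harish-Chandra module $\pi^\vee$. Then one of them is nonzero if and only if $\theta_V(\pi)\ne0$.*

The convergence hypothesis holds for tempered $\pi$ [Y]. So this extends [I2, Proposition 7.1] to the whole range of convergence, and to symplectic groups, metaplectic groups and $\mathrm O^*(2n)$.

*Proof.* The displayed integral is $Z(f,c)=\int_Gf(g,1)c(g)\,dg$, where $f$ is the Siegel–Weil section attached to $\varphi_1\otimes\overline{\varphi_2}$. These sections span $R(V)$.

Every smooth section $f$ satisfies $|f|\le\sup_K|f|\cdot|\Phi_{\lambda,\kappa}|$. Convergence for the Gaussian therefore implies that $Z(f,c)$ converges for all smooth $f$, and is continuous for the norm $\sup_K|f|$.

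The integral is nonzero for a suitable section supported in the open orbit $P\cdot(G\times1)$. By density it is nonzero on a $K$-finite section. Integration by parts shows that it is $(\mathfrak g\oplus\mathfrak g)$-invariant. So it defines a nonzero map $I(s_0)\to\pi\boxtimes\pi^\vee$. If $\theta_V(\pi)\ne0$, this map is nonzero on $R(V)$ by Theorem A. The converse is formal, as in §6. ∎

The second corollary is a real analogue, at the points $s_0\ge0$, of the Kudla–Rallis multiplicity one conjecture, whose $p$-adic case is due to Droschl [Dr]. It is the only result here whose proof uses the recent preprint of Geng and Wu.

Let $H=\mathrm U(V)$, with maximal compact subgroup $K_H$. The degree of a $K_H$-type is the least polynomial degree in which it occurs in the Fock module. By [Ho1], a nonzero full theta lift $\Theta$ has finite length and a unique irreducible quotient $\theta$. By [GW, Theorem 1.3], every $K_H$-type of lowest degree in $\Theta$ has the same multiplicity in $\Theta$ and in $\theta$.

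**Corollary 7.2.** *If $\theta_V(\pi)\ne0$, then*
$$\dim\operatorname{Hom}_{\mathfrak g\oplus\mathfrak g}(I(s_0),\pi\boxtimes\pi^\vee)=1 .$$
*For $D=\mathbb R$ or $\mathbb C$, this equality holds for every irreducible $\pi$.*

*Proof.* The space contains $Z^*(s_0)\ne0$. For $D=\mathbb R$ or $\mathbb C$, the module $I(s_0)$ is the sum of its submodules $R(V')$ with $\dim V'=m$ [KR1, LZ]. So $\theta_{V'}(\pi)\ne0$ for one of them, and the second assertion follows from the first.

Assume $\theta_V(\pi)\ne0$. Let $\Theta$ be the full lift of $\pi$ for $\omega_V$, and let $\Theta'$ be the full lift of $\pi^\vee$ for $\overline{\omega_V}$. The Siegel–Weil map is invariant under the diagonal action of $H$. By Theorem A, our space therefore embeds in $\operatorname{Hom}_{\mathfrak h,K_H}(\Theta,\Theta'^\vee)$.

Let $u$ be a nonzero element of the latter space. Let $\delta$ and $\delta'$ be the lowest degrees in $\Theta$ and $\Theta'^\vee$. Here the degree of a type for $\omega_V$ equals the degree of its dual for $\overline{\omega_V}$. The image of $u$ maps onto $\theta$, so $\delta'\le\delta$.

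By [GW], all types in $C=\ker(\Theta\to\theta)$ have degree greater than $\delta$. Dually, $\Theta'^\vee$ has an irreducible socle, and this socle contains a type of degree $\delta'$. Hence $u(C)$ does not contain the socle, so $u(C)=0$. Thus $u$ is induced by a map from $\theta$ to the socle. Schur's lemma gives dimension at most one. ∎
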